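\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Em}{\overline{\mathbb{E}}}
\newcommand{\Pm}{\overline{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{The Optimal Regularity Preserved by Noise\\ in Linear Transport Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear transport equation with Brownian transport noise and a rough drift. Local $W^{1,r}$ regularity for all finite $r$ persists, at all times simultaneously, under a Novikov condition on the drift. Among conditions on the size of the drift, this one is necessary and sufficient for moment bounds on the gradient of the flow. For drifts in $L^q_tL^p_x$ with $p>d$, a Lipschitz datum gives a solution with modulus of continuity $\delta\exp(o(|\log\delta|^\theta))$, where $\theta=1/2$ if $d/p+2/q<1$ and $\theta=1-1/q$ if $d/p+2/q=1$. Both moduli are optimal. In particular, Lipschitz continuity can be lost even for a continuous drift with compact support, which answers a question of Fedrizzi and Flandoli.
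\end{abstract}

\begin{keyword}
stochastic transport equation \sep regularization by noise \sep Novikov condition \sep critical drift \sep modulus of continuity
\MSC[2020] 60H15 \sep 60H50 \sep 35R60 \sep 35R05
\end{keyword}
\end{frontmatter}

\section{Introduction}

Fix $d\ge1$, $T>0$, a Borel vector field $b:[0,T]\times\R^d\to\R^d$ and a $d$-dimensional Brownian motion $W$ on a filtered probability space $(\Omega,\mathscr F,\mathscr F_t,P)$. Our subject is the Stratonovich equation
\begin{equation}\label{SPDE}
\frac{\partial u}{\partial t}+b\cdot\nabla u+\sigma\nabla u\circ\frac{\dd W}{\dd t}=0,\qquad u|_{t=0}=u_0,
\end{equation}
with $\sigma\neq0$. After the substitution $x\mapsto x/\sigma$ we may take $\sigma=1$, and we do so throughout.

Without noise, a non-Lipschitz drift can make a smooth datum discontinuous at once. Fedrizzi and Flandoli \cite{FF} showed that noise excludes this if
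\[
b\in L^q_p:=L^q(0,T;L^p(\R^d,\R^d)),\qquad p,q\ge2,\qquad \frac dp+\frac2q<1 .
\]
Their main theorem says that, if $u_0\in\cap_{r\ge1}W^{1,r}(\R^d)$, then for each fixed $t$ the solution $u(t,\cdot)$ is a.s.\ in $\cap_{r\ge1}W^{1,r}_{loc}$. They asked whether a Lipschitz datum gives a Lipschitz solution.

In this paper we weaken the hypothesis of that theorem, sharpen its conclusion, and show in both directions where the improvement ends. Let $\mu$ be the probability measure with density $w(x)=c_d(1+|x|^2)^{-(d+1)/2}$. Our hypothesis is the Novikov condition
\begin{equation}\label{N}
\N_b(\kappa):=\int_{\R^d}\E\exp\Big(\kappa\int_0^T|b(s,x+W_s)|^2\dd s\Big)\,\mu(\mathrm dx)<\infty
\quad\text{for all }\kappa>0 .
\end{equation}

\begin{theorem}\label{thm1}
Assume (\ref{N}) and let $u_0\in\cap_{r\ge1}W^{1,r}_{loc}(\R^d)$. Then (\ref{SPDE}) has a unique weakly differentiable solution (Definition \ref{def}). It has a version continuous in $(t,x)$, and
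\[
P\Big(\sup_{t\in[0,T]}\|u(t,\cdot)\|_{W^{1,r}(B_R)}<\infty\ \text{ for all } r,R\in[1,\infty)\Big)=1 .
\]
\end{theorem}

The theorem rests on a bound for the gradient of the flow of characteristics in terms of $\N_b$. This bound is two-sided (Theorem \ref{moments}). Given a lower semicontinuous majorant $F$, the gradients have moments of all orders, uniformly over smooth drifts with $|b|\le F$, if and only if $F$ satisfies (\ref{N}).

For Lebesgue drifts we can say exactly how far the solution is from being Lipschitz. Let
\begin{equation}\label{pq}
p,q\in[2,\infty],\qquad p>d,\qquad \frac dp+\frac2q\le1,
\end{equation}
and put
\[
\theta=\frac12\quad\text{if }\ \frac dp+\frac2q<1,\qquad\qquad
\theta=1-\frac1q\quad\text{if }\ \frac dp+\frac2q=1 .
\]
We write $\omega_R(t,\delta)=\sup\{|u(t,x)-u(t,y)|:\ x,y\in B_R,\ |x-y|\le\delta\}$.

\begin{theorem}\label{thm2}
If $b\in L^q_p$ and (\ref{pq}) holds, then $b$ satisfies (\ref{N}). If moreover $u_0$ is locally Lipschitz, then a.s., for every $R$,
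\begin{align}
\sup_{t\in[0,T]}\|\nabla u(t,\cdot)\|_{L^r(B_R)}&\le\exp\big(o(r^{\theta/(1-\theta)})\big)&&\text{as }r\to\infty,\label{growth}\\
\sup_{t\in[0,T]}\omega_R(t,\delta)&\le\delta\exp\big(o(|\log\delta|^{\theta})\big)&&\text{as }\delta\to0.\label{modulus}
\end{align}
\end{theorem}

\begin{theorem}\label{thm3}
Let $u_0\in C_0^\infty(\R^d)$ satisfy $u_0(x)=x_1$ on $B_1$.
\begin{itemize}
\item[i)] Assume (\ref{pq}), and let $\rho\ge0$ be nondecreasing with $\rho(L)=o(L^\theta)$ as $L\to\infty$. There is a compactly supported $b\in L^q_p$ such that a.s., for some $R$ and every $t\in(0,T]$,
\[
\limsup_{\delta\to0}\frac{\omega_R(t,\delta)}{\delta\exp\rho(|\log\delta|)}=\infty .
\]
When $\theta=1/2$, $b$ can be taken continuous on $[0,T]\times\R^d$ and smooth for $t>0$.
\item[ii)] Let $p,q\in[2,\infty]$ violate (\ref{pq}). There is $b\in L^q_p$ such that every weakly differentiable solution satisfies $P(u(t,\cdot)\in\cap_{r\ge1}W^{1,r}_{loc})=0$ for every $t\in(0,T]$.
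\end{itemize}
\end{theorem}

The choice $\rho=0$ answers the question of \cite{FF} in the negative, in every dimension. Theorems \ref{thm2} and \ref{thm3} together cover all pairs $p,q\ge2$. The optimal exponent does not depend on $p,q$ in the subcritical region, and it jumps on the critical line when $q>2$.

The main idea is simple. The expected $m$-th tensor power of the gradient of the flow solves a parabolic system, as observed by Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}. We kill the characteristics at rate $Cm^2|b|^2$. The resulting potential absorbs every singular term in the energy estimate, with no assumption on the size of $b$. Thus the stretching along a characteristic $X$ is controlled by its energy $\int_0^T|b(s,X_s)|^2\dd s$ alone. In the subcritical case this energy is a.s.\ locally bounded in the starting point, which gives the exponent $1/2$.

The subcritical condition goes back to Krylov and R\"ockner \cite{KR}. Sobolev flows for bounded drifts were constructed in \cite{MNP}, and subcritical gradient bounds that are uniform in time can be found in \cite{XXZZ}. The theorem of \cite{FF} was extended to the critical line in \cite{BFGM}, and to form-bounded drifts by Kinzebulatov, Sem\"enov and Song \cite{KSS}. For the corresponding flows see R\"ockner and Zhao \cite{RZ} and Luo and Zhao \cite{LZ}; the latter also allow time-dependent form bounds and nonconstant noise. The Sobolev estimates of \cite{BFGM,KSS,RZ,LZ} concern a fixed time. To reach every $r$, they need arbitrarily small form bounds. Such bounds imply (\ref{N}) by Lemma \ref{form}, while Remark \ref{example} gives drifts that satisfy (\ref{N}) and no form bound.

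The closest earlier result on the modulus is due to Rezakhanlou \cite[Corollary 1.1]{Re}. In the subcritical case, he bounds the expected modulus of the flow at a fixed time by $C\delta\exp(C|\log\delta|^{\gamma})$, with $\gamma=\frac12+\frac d{2p}+\frac1q$, and he asks what survives on the critical line. We pass from $L^r$ norms to a modulus as he does. Lipschitz regularity does hold for H\"older or Dini drifts \cite{FGP,WLW}, and for some discontinuous drifts on the line \cite{At}. Drifts oscillating at many scales \cite{HR} and self-similar drifts \cite{LZ} have been used to disprove strong solvability. Our two counterexamples are of these two kinds, although their analysis is different.

Two limitations should be stated. The drifts in Theorem \ref{thm3} depend on time and are not divergence-free, and we do not claim optimality within either of those smaller classes. Also, (\ref{N}) is shown to be necessary for moment bounds, not for the almost sure conclusion of Theorem \ref{thm1}.

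Section \ref{secflow} contains the estimates on the flow and its construction. Theorem \ref{thm1} is proved in Sections \ref{secex} and \ref{secun}, Theorem \ref{thm2} in Section \ref{secmod}, and Theorem \ref{thm3} in Section \ref{seccounter}. Three auxiliary lemmas are deferred to the Appendix (Section \ref{secapp}).

\section{Estimates and Convergence of the Flows}\label{secflow}

We begin with notation. A drift is \emph{regular} if it is Borel and bounded, with bounded spatial derivatives of every order. For such a drift the equation
\[
\phi_{s,t}(y)=y+\int_s^tb(r,\phi_{s,r}(y))\dd r+W_t-W_s
\]
defines a flow of smooth diffeomorphisms for each Brownian path. We put $\phi_t=\phi_{0,t}$, $\psi_t=\phi_t^{-1}$ and, using operator norms,
\[
H_{s,t}=\max\big(|\nabla\phi_{s,t}|,\,|(\nabla\phi_{s,t})^{-1}|\big)\ge1,\qquad H=\sup_{t\in[0,T]}H_{0,t}.
\]
The starting point $x$ is given the law $\mu$. We write $\Pm=P\otimes\mu$, with expectation $\Em$, and $\|f\|_\mu^2=\int_0^T\!\int|f|^2\dd\mu\dd t$. Note that $|\nabla w|\le(d+1)w$.

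In the next two lemmas $b=b^0+b^1$, where both terms are regular and $|b^0|+|\nabla b^0|\le\Lambda$. We set
\[
A_{s,t}(y)=\int_s^t|b^1(r,\phi_{s,r}(y))|^2\dd r,\qquad A=A_{0,T}.
\]
In this section constants $C$ depend only on $d,T$, and constants $C_\Lambda$ only on $d,T,\Lambda$.

\begin{lemma}\label{stopped}
There is $C_0=C_0(d)\ge1$ with the following property. Let $m\ge2$ be even and $\kappa=C_0m^2$. Let $0=s_0<\dots<s_N=T$, and let $O_0,\dots,O_N$ be Borel sets with $O_N=\R^d$. If $\tau$ is the first $s_i$ such that $\phi_{s_i}(x)\in O_i$, then
\[
\Em\big[H_{0,\tau}^m\,e^{-\kappa A_{0,\tau}}\big]\le C_\Lambda^m\,(1+\|b^1\|_\mu^2).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1} (a linear system). Let $M_{s,t}$ be either $(\nabla\phi_{s,t})^{\top}$ or $(\nabla\phi_{s,t})^{-1}$, and correspondingly let $\Gamma=(\nabla b)^\top$ or $\Gamma=-\nabla b$. In both cases
\[
M_{s,t}(y)=M_{s,r}(y)M_{r,t}(\phi_{s,r}(y)),\qquad \partial_tM_{s,t}=M_{s,t}\,\Gamma(t,\phi_{s,t}).
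\]
Give $(\R^d)^{\otimes m}$ its Euclidean norm. For a matrix $G$, let $G^{(m)}$ be the sum of the $m$ operators that apply $G$ to one factor, so that $|G^{(m)}|\le m|G|$. For bounded Borel $F:\R^d\to(\R^d)^{\otimes m}$ define
\[
\mathcal P_{s,t}F(y)=\E\big[e^{-\kappa A_{s,t}(y)}M_{s,t}(y)^{\otimes m}F(\phi_{s,t}(y))\big].
\]
Fix a basis vector $e_k$ and put $\mathbf e=e_k^{\otimes m}$. We claim that, with norms in $L^2(\mu)$,
\begin{equation}\label{prop}
1+\|\mathcal P_{s,t}F-\mathbf e\|^2\le e^{C_\Lambda m(t-s)}\Big(1+\|F-\mathbf e\|^2+2\kappa\int_s^t\|b^1(r)\|^2\dd r\Big).
\end{equation}
We may assume that $b^0,b^1$ are also smooth in time and that $F$ is smooth with bounded derivatives. Indeed, the general case follows by mollification and bounded convergence, since $\phi_{s,t}(y)$ has a density for $s<t$. Then $V(s)=\mathcal P_{s,t}F$ is bounded with bounded derivatives, and by the Feynman--Kac formula
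\[
\partial_sV+\tfrac12\Delta V+b\cdot\nabla V+\Gamma^{(m)}V-\kappa|b^1|^2V=0,\qquad V(t)=F .
\]

\textbf{Step 2} (energy estimate). Put $Z=V-\mathbf e$ and multiply the equation by $Zw$. The part of $\Gamma$ coming from $b^0$ has norm at most $\Lambda$. The part coming from $b^1$ has the form $\sum_l\partial_lG_l$ with $|G_l|\le|b^1|$. We integrate by parts in this term and in the Laplacian. Using $|V|\le1+|Z|$ and $\langle Z,V\rangle\ge\frac12(|Z|^2-1)$, we get
\begin{align*}
-\frac12\frac{\dd}{\dd s}\|Z\|^2\le\int\Big\{&-\tfrac12|\nabla Z|^2+(C+\Lambda+|b^1|)|Z||\nabla Z|+m\Lambda|Z|(1+|Z|)\\
&+Cm|b^1|(1+|Z|)(|Z|+|\nabla Z|)-\tfrac\kappa2|b^1|^2(|Z|^2-1)\Big\}\dd\mu ,
\end{align*}
where $C$ depends only on $d$. By Young's inequality the integrand is at most
\[
C_\Lambda m(1+|Z|^2)+C'm^2|b^1|^2(1+|Z|^2)-\tfrac\kappa2|b^1|^2(|Z|^2-1),
\]
with $C'=C'(d)$. If $C_0\ge2C'$, this is at most $C_\Lambda m(1+|Z|^2)+\kappa|b^1|^2$. Gronwall's lemma gives (\ref{prop}).

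\textbf{Step 3} (stopping). Define $V_N=\mathbf e$ and
\[
V_i=\one_{O_i}\mathbf e+\one_{O_i^c}\,\mathcal P_{s_i,s_{i+1}}V_{i+1}.
\]
By the Markov property, $V_0(x)=\E[e^{-\kappa A_{0,\tau}}(M_{0,\tau}e_k)^{\otimes m}]$. Since $|V_i-\mathbf e|\le|\mathcal P_{s_i,s_{i+1}}V_{i+1}-\mathbf e|$ pointwise, iterating (\ref{prop}) yields
\[
1+\|V_0-\mathbf e\|^2\le e^{C_\Lambda mT}(1+2\kappa\|b^1\|_\mu^2).
\]
The component $(j,\dots,j)$ of $V_0$ is $\E[e^{-\kappa A_{0,\tau}}(M_{0,\tau})_{jk}^m]$, and it is at most $1+|V_0-\mathbf e|$. As $m$ is even, $|M|^m\le d^m\sum_{j,k}M_{jk}^m$. It remains to integrate against $\mu$ and to sum over $j$, $k$ and the two choices of $M$.
\end{proof}

The stopping in Lemma \ref{stopped} allows us to take the supremum over time, by an argument in the spirit of Ottaviani's inequality.

\begin{lemma}\label{maximal}
With $C_1=128\,C_0$, for every integer $m\ge1$ and every $a\ge0$,
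\[
\Em\big[H^m\one_{\{A\le a\}}\big]\le C_\Lambda^m\,(1+\|b^1\|_\mu^2)\,e^{C_1m^2a}.
\]
\end{lemma}

\begin{proof}
Let $n=4m$ and $\kappa=C_0(2n)^2$. Let $\Theta\ge1$ be the bound of Lemma \ref{stopped} for the exponent $2n$. Put
\[
Y_{s,t}=\big(H_{s,t}^n\,e^{-\kappa A_{s,t}/2}\big)(\phi_s(x)),\qquad
h(s,y)=\E\big[H_{s,T}(y)^ne^{-\kappa A_{s,T}(y)/2}\big].
\]
Then $\E[Y_{s,T}\,|\,\mathscr F_s]=h(s,\phi_s(x))$, and $\Em Y_{0,\tau}^2\le\Theta$ for every $\tau$ as in Lemma \ref{stopped}, including $\tau=T$. By the chain rule, $H_{s,T}(\phi_s)\le H_{0,s}H_{0,T}$ and $H_{0,s}\le H_{s,T}(\phi_s)H_{0,T}$. Therefore
\begin{equation}\label{chain}
e^{-\kappa A_{0,s}}Y_{s,T}\le Y_{0,s}Y_{0,T},\qquad H_{0,s}^n\le e^{\kappa A}\,Y_{s,T}Y_{0,T}.
\end{equation}

Fix a partition $(s_i)$ and $\lambda\ge1$. Let $\mathcal A$ be the event that $h(s_i,\phi_{s_i}(x))>\lambda$ for some $i$. Let $\tau$ be the first such $s_i$, with $\tau=T$ outside $\mathcal A$. By the first inequality in (\ref{chain}),
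\[
\lambda e^{-\kappa a}\,\Pm(\mathcal A,\,A\le a)\le\Em\big[e^{-\kappa A_{0,\tau}}h(\tau,\phi_\tau)\big]
=\Em\big[e^{-\kappa A_{0,\tau}}Y_{\tau,T}\big]\le\Em[Y_{0,\tau}Y_{0,T}]\le\Theta .
\]

Next let $\tau'$ be the first $s_i$ with $H_{0,s_i}^n>\lambda^3e^{\kappa a}$. Suppose that $\tau'$ exists, that $A\le a$ and that $\mathcal A$ fails. The second inequality in (\ref{chain}) gives $Y_{\tau',T}Y_{0,T}>\lambda^3$. So either $Y_{0,T}>\lambda$, or else $Y_{\tau',T}>\lambda^2$ while $h(\tau',\phi_{\tau'})\le\lambda$. The first event has probability at most $\Theta/\lambda$. The second has probability at most $1/\lambda$, by Markov's inequality conditionally on $\mathscr F_{\tau'}$.

Adding the three bounds and refining the partition, we obtain
\[
\Pm\big(H^n>\lambda^3e^{\kappa a},\ A\le a\big)\le3\Theta e^{\kappa a}/\lambda .
\]
Integration against $\frac34\lambda^{-1/4}\dd\lambda$ gives $\Em[(H^ne^{-\kappa a})^{1/4}\one_{\{A\le a\}}]\le1+9\Theta e^{\kappa a}$. Hence $\Em[H^m\one_{\{A\le a\}}]\le10\,\Theta e^{2\kappa a}$, and $2\kappa=C_1m^2$.
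\end{proof}

\begin{theorem}\label{moments}
For every regular $b$ and every integer $m\ge1$,
\begin{equation}\label{upper}
\Em H^m\le C^m\N_b(Cm^2).
\end{equation}
Moreover, for every lower semicontinuous $F:[0,T]\times\R^d\to[0,\infty]$,
\[
\N_F(m^2-m)\le\sup_{b\text{ regular},\ |b|\le F}\Em H^m\le C^m\N_F(Cm^2).
\]
\end{theorem}

\begin{proof}
\textbf{Step 1} (upper bound). Take $b^0=0$ and $\kappa'=(4C_1+2)m^2$. By the Cauchy--Schwarz and Markov inequalities and Lemma \ref{maximal},
\begin{align*}
\Em H^m&\le\sum_{j\ge1}\Em\big[H^{2m}\one_{\{m^2A\le j\}}\big]^{1/2}\,\Pm(m^2A\ge j-1)^{1/2}\\
&\le C^m(1+\|b\|_\mu^2)^{1/2}\big(\Em e^{\kappa'A}\big)^{1/2}\sum_{j\ge1}e^{2C_1j-(2C_1+1)(j-1)} .
\end{align*}
By Lemma \ref{girsanov}, $\|b\|_\mu^2\le C\N_b(1)$ and $\Em e^{\kappa'A}\le\N_b(6)^{1/4}\N_b(2\kappa')^{1/2}$. Since $\N_b\ge1$ is nondecreasing, (\ref{upper}) follows. It implies the upper bound in terms of $F$.

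\textbf{Step 2} (lower bound). By monotone convergence we may assume that $F$ is smooth with compact support. Take $b=F\sin(Nx_1)e_1$. Then $H\ge\partial_1\phi^1_T=\exp\int_0^T\partial_1b_1(s,\phi_s)\dd s$. With $X=x+W$, Girsanov's theorem gives
\[
\E H(x)^m\ge\E\exp\Big(m\int_0^T\partial_1b_1(s,X_s)\dd s+\mathcal M_T-\tfrac12\langle\mathcal M\rangle_T\Big),
\]
where $\mathcal M=\int_0^\cdot F(s,X_s)\sin(NX^1_s)\dd W^1_s$.

Let $N\to\infty$. We have $\int_s^te^{iNX^1_r}\dd r\to0$ in $L^2(\Omega)$. Hence $\int_0^tG_re^{iNX_r^1}\dd r\to0$ in probability for every continuous process $G$. It\^o's formula for $N^{-1}F(s,X_s)\cos(NX_s^1)$ then shows that
\[
\int_0^T\partial_1b_1(s,X_s)\dd s+2\mathcal M_T\to0\quad\text{in probability.}
\]
The martingale $W^{(N)}=\sqrt2\int_0^\cdot\sin(NX^1_s)\dd W^1_s$ satisfies $\langle W^{(N)}\rangle_t\to t$ and $\langle W^{(N)},W^i\rangle_t\to0$. By the martingale central limit theorem, $(W,W^{(N)})$ converges in law to a $(d+1)$-dimensional Brownian motion $(W,W')$. Approximating $\mathcal M_T$ by Riemann sums in $W^{(N)}$, uniformly in $N$, we see that the exponent above converges in law to
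\[
\frac{1-2m}{\sqrt2}\int_0^TF(s,X_s)\dd W'_s-\frac14\int_0^TF(s,X_s)^2\dd s .
\]
Given $W$, its exponential has mean $\exp((m^2-m)\int_0^TF(s,X_s)^2\dd s)$. Fatou's lemma concludes the proof.
\end{proof}

Now let $b$ satisfy (\ref{N}). Let $\eta_\eps$ be a standard mollifier in space, supported in $B_\eps$, and define the regular drifts
\[
b_n=\eta_{1/n}*\big(b\,\one_{\{|b|\le n,\ |x|\le n\}}\big).
\]
By Lemma \ref{girsanov}, $\N_{b_n}\le C\N_b$ and $b_n\to b$ in $L^2_{loc}([0,T]\times\R^d)$. A superscript $n$ marks the objects associated with $b_n$.

\begin{lemma}\label{convergence}
The flows $\phi^n,\psi^n$ converge in probability, locally uniformly on $[0,T]\times\R^d$, to continuous adapted fields $\phi,\psi$. Almost surely $\psi_t=\phi_t^{-1}$ for all $t$. For all $r,R$, the variables $\|H^n\|_{L^r(B_R)}$ and $\sup_t\|\nabla\psi^n_t\|_{L^r(B_R)}$ are bounded in probability.
\end{lemma}

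\begin{proof}
\textbf{Step 1} (compactness). Put $A^n(x)=\int_0^T|b_n(s,\phi^n_s(x))|^2\dd s$. By (\ref{upper}) and Lemma \ref{girsanov}, $H^n$ and $A^n$ are bounded in every $L^m(\Pm)$, uniformly in $n$. Also
\begin{equation}\label{time}
|\phi^n_t(x)-\phi^n_s(x)|\le|W_t-W_s|+|t-s|^{1/2}A^n(x)^{1/2}.
\end{equation}
Apply the Sobolev embedding on unit balls, with exponent $2(d+1)$, to $\phi^n_t(x)-x$. This gives
\[
\sup_t|\phi^n_t(x)-x|\le K_n(1+|x|)^{1/2},
\]
with $K_n$ bounded in probability. So for each $R$ there are radii $R_n$, bounded in probability, such that $\phi^n$ and $\psi^n$ map $[0,T]\times B_R$ into $B_{R_n}$.

For $g\in C^1(\R^d)$, the substitution $y=\phi^n_t(x)$ gives
\begin{equation}\label{change}
\sup_t\int_{B_R}|\nabla(g\circ\psi^n_t)|^r\dd y\le\int_{B_{R_n}}|\nabla g|^r(H^n)^{r+d}\dd x .
\end{equation}
Taking coordinate functions for $g$ proves the bound on $\nabla\psi^n$. By Morrey's inequality, the local $C^{1/2}$ norms of $\phi^n_t$ and $\psi^n_t$ are bounded in probability, uniformly in $t$.

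Together with (\ref{time}), integrated over a ball, this controls the modulus of $\phi^n$ in time. The same follows for $\psi^n$ from the identity
\[
\psi^n_t(y)-\psi^n_s(y)=\psi^n_s(\phi^n_s(x))-\psi^n_s(\phi^n_t(x)),\qquad x=\psi^n_t(y).
\]
Thus $(\phi^n,\psi^n)$ is tight for locally uniform convergence.

\textbf{Step 2} (identification of the limit). For each Brownian path, $y\mapsto\psi^k_t(y+W_t)$ solves the classical transport equation with drift $b_k(t,y+W_t)$. Hence
\[
\psi^k_t(\phi^n_t(x))-x=\int_0^t\big[\nabla\psi^k_s\,(b_n-b_k)(s,\cdot)\big](\phi^n_s(x))\dd s .
\]
Changing variables,
\[
\int_{B_R}\sup_t|\psi^k_t(\phi^n_t(x))-x|\dd x\le\int_0^T\!\!\int_{B_{R_n}}|\nabla\psi^k_s|\,|\nabla\psi^n_s|^d\,|b_n-b_k|\dd y\dd s .
\]
The right side tends to zero in probability as $n,k\to\infty$.

Let $(\phi,\psi,\phi',\psi')$ be a limit in law of $(\phi^n,\psi^n,\phi^k,\psi^k)$ along subsequences. Then $\psi_t=\phi_t^{-1}$, $\psi'_t=(\phi'_t)^{-1}$ and $\psi'_t\circ\phi_t=\mathrm{id}$, so $(\phi,\psi)=(\phi',\psi')$. A tight sequence in a Polish space, all of whose joint subsequential limits lie on the diagonal, converges in probability \cite[Lemma 1.1]{GK}.
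\end{proof}

From now on we pass to a subsequence along which the convergence is almost sure. The radii $R_n$ can then be replaced by a single random radius $R'$. We shall also use the elementary inequality
\begin{equation}\label{fatou}
P\big(\liminf_nS_n>\lambda\big)\le\liminf_nP(S_n>\lambda).
\end{equation}

\section{Existence of Weakly Differentiable Solutions}\label{secex}

The following class contains the solutions considered in \cite{FF}.

\begin{definition}\label{def}
Let $b\in L^2_{loc}([0,T]\times\R^d)$ and let $u_0$ be continuous. A measurable random field $u$ is a weakly differentiable solution of (\ref{SPDE}) if
\begin{enumerate}
\item $u(t,\cdot)\in L^1_{loc}$ a.s.\ for every $t$, and $\int u(t,x)\varphi(x)\dd x$ is progressively measurable for every $\varphi\in C_0^\infty(\R^d)$;
\item a.s., $u\in L^4(0,T;W^{1,4}(B_R))$ for every $R$;
\item for every $\varphi\in C_0^\infty(\R^d)$ and every $t$, a.s.,
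\begin{align*}
\int u(t)\varphi\dd x+\int_0^t\!\!\int b\cdot\nabla u\,\varphi\dd x\dd s
&=\int u_0\varphi\dd x+\int_0^t\Big(\int u\nabla\varphi\dd x\Big)\cdot\mathrm dW_s\\
&\quad+\frac12\int_0^t\!\!\int u\Delta\varphi\dd x\dd s .
\end{align*}
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm1}: existence and regularity]
Take the continuous representative of $u_0$ and put $u(t,x)=u_0(\psi_t(x))$. This field is continuous and adapted.

\textbf{Step 1} (regularity). Let $u^n(t,\cdot)=(\eta_{1/n}*u_0)\circ\psi^n_t$. Then $u^n\to u$ locally uniformly, a.s. By (\ref{change}) and the Cauchy--Schwarz inequality,
\[
\sup_t\int_{B_R}|\nabla u^n(t)|^r\dd x\le\|\nabla u_0\|^r_{L^{2r}(B_{R'+1})}\,\|H^n\|^{r+d}_{L^{2(r+d)}(B_{R'})} .
\]
The right side is bounded in probability. By (\ref{fatou}) its lower limit is a.s.\ finite. Weak lower semicontinuity now bounds $\|\nabla u(t)\|_{L^r(B_R)}$ for all $t$ at once. This proves the regularity statement, and with it property 2.

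\textbf{Step 2} (passage to the limit). The field $u^n$ satisfies property 3 with drift $b_n$ and datum $\eta_{1/n}*u_0$; see \cite[Section 6.1]{Ku}. All terms except the one containing $b_n$ converge in probability, by locally uniform convergence.

For the remaining term, let $\varphi$ be supported in $B_R$, let $Q=[0,T]\times B_R$, and let $g\in C_0^\infty(Q,\R^d)$. Then
\begin{align*}
\Big|\int_0^t\!\!\int(b_n\cdot\nabla u^n-b\cdot\nabla u)\varphi\Big|
&\le\|b_n\varphi-g\|_{L^2(Q)}\|\nabla u^n\|_{L^2(Q)}\\
&\quad+\|b\varphi-g\|_{L^2(Q)}\|\nabla u\|_{L^2(Q)}+\int_Q|u^n-u|\,|\mathrm{div}\,g| .
\end{align*}
Let $n\to\infty$ and then $g\to b\varphi$ in $L^2(Q)$. The left side tends to zero in probability, so $u$ satisfies property 3.
\end{proof}

\section{Uniqueness of Weakly Differentiable Solutions}\label{secun}

We compare an arbitrary solution with the flow of a regular drift. The next lemma does not require (\ref{N}).

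\begin{lemma}\label{wentzell}
Let $u$ be a weakly differentiable solution, and let $g$ be a regular drift with flow $\phi^g$. For every $t$ and every compact $K$, a.s.,
\[
\int_K|u(t,\phi^g_t(x))-u_0(x)|\dd x\le\int_0^t\!\!\int_K\big|(g-b)\cdot\nabla u\big|(s,\phi^g_s(x))\dd x\dd s .
\]
\end{lemma}

\begin{proof}
By property 3, $u^\eps=\eta_\eps*u$ has a version that is smooth in space and satisfies
\[
\mathrm du^\eps=\big(\tfrac12\Delta u^\eps-\eta_\eps*(b\cdot\nabla u)\big)\dd t-\nabla u^\eps\cdot\mathrm dW .
\]
Apply the It\^o--Wentzell formula \cite[Section 3.3]{Ku} along $\phi^g_t(x)$. The martingale terms cancel, and so do the second order terms. We are left with
\[
u^\eps(t,\phi^g_t(x))-(\eta_\eps*u_0)(x)=\int_0^t\big[g\cdot\nabla u^\eps-\eta_\eps*(b\cdot\nabla u)\big](s,\phi^g_s(x))\dd s .
\]
Take absolute values, integrate over $K$ and let $\eps\to0$. The mollifications converge in $L^1_{loc}$, and the maps $\phi^g_s$ are uniformly bi-Lipschitz.
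\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}: uniqueness]
Let $u$ be any weakly differentiable solution, and fix $t$ and $R$. Put $Q=[0,T]\times B_{R'}$. Lemma \ref{wentzell} with $g=b_n$, a change of variables and H\"older's inequality give
\[
I_n:=\int_{B_R}|u(t,\phi^n_t(x))-u_0(x)|\dd x\le\|b_n-b\|_{L^2(Q)}\|\nabla u\|_{L^4(Q)}\|\nabla\psi^n\|^d_{L^{4d}(Q)} .
\]
So $I_n\to0$ in probability. Changing variables once more,
\[
\int_{\phi^n_t(B_R)}1\wedge|u(t,y)-u_0(\psi^n_t(y))|\dd y\le I_n^{1/2}\|H^n\|^d_{L^{2d}(B_R)}\to0
\]
in probability. Since $\psi^n_t\to\psi_t$ locally uniformly, the domain of integration eventually contains $\phi_t(B_{R-1})$. Hence a.s.\ $u(t,\cdot)=u_0\circ\psi_t$ a.e.\ on that set. As $R$ is arbitrary, uniqueness follows.
\end{proof}

\section{The Modulus of Continuity}\label{secmod}

\begin{proof}[Proof of Theorem \ref{thm2}]
Condition (\ref{N}) follows from Lemma \ref{form}, since (\ref{pq}) means $q\ge2p/(p-d)$.

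\textbf{Step 1} (reduction). Put $\nu=1/(1-\theta)$. Thus $\nu=2$ in the subcritical case and $\nu=q$ in the critical case. For integers $m,R\ge1$ let
\[
\mathcal K_m(R)=\liminf_n\int_{B_R}(H^n)^m\dd x .
\]
We shall prove that, for every $R$,
\begin{equation}\label{claim}
\limsup_{m\to\infty}m^{-\nu}\log\mathcal K_m(R)\le0\qquad\text{a.s.}
\end{equation}
This implies the theorem. Indeed, let $\ell$ be the Lipschitz constant of $u_0$ on $B_{R'+1}$, with $R'$ an integer. By (\ref{change}), $\sup_t\int_{B_R}|\nabla u(t)|^r\le\ell^r\mathcal K_{r+d}(R')$ for every integer $r$. Since $\nu-1=\theta/(1-\theta)$, we get (\ref{growth}), first for integers and then for all $r$ by H\"older's inequality.

Next, Morrey's inequality with exponent $2d$ and H\"older's inequality give
\[
\omega_R(t,\delta)\le C_d\,\delta^{1-d/r}\|\nabla u(t)\|_{L^r(B_{R+1})},\qquad r\ge2d,\quad\delta<1 .
\]
Fix $\eps>0$, put $L=|\log\delta|$ and take $r=(L/\eps)^{1/\nu}$. For $L$ large,
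\[
\log\frac{\sup_t\omega_R(t,\delta)}{\delta}\le\log C_d+\frac{dL}r+\eps r^{\nu-1}=\log C_d+(d+1)\eps^{1/\nu}L^\theta .
\]
This is (\ref{modulus}).

\textbf{Step 2} (critical case with $q>2$). Here $p<\infty$ and $q=2p/(p-d)$. Let $\tilde b=b\one_{\{|b|>M\}}$. By Lemma \ref{form},
\[
\log\N_b(\kappa)\le\kappa M^2T+\log\N_{\tilde b}(\kappa)\le\kappa M^2T+CT+C\kappa^{q/2}\|\tilde b\|^q_{L^q_p}.
\]
The last norm tends to zero as $M\to\infty$, so $\log\N_b(\kappa)=o(\kappa^{q/2})$. By (\ref{upper}) and Fatou's lemma, $\E\,\mathcal K_m(R)\le\exp(o(m^q))$. The Borel--Cantelli lemma gives (\ref{claim}).

\textbf{Step 3} (the case $\theta=1/2$). Fix $R$ and $\eps\in(0,1/2)$. In the subcritical case let $S=[0,T]$. If $(p,q)=(\infty,2)$, let $S=\{t:\|b(t)\|_\infty\le M\}$, with $M$ so large that $\int_{S^c}\|b(t)\|_\infty^2\dd t\le\eps$. In both cases there are finite $\bar p,\bar q\ge2$ with $d/\bar p+2/\bar q<1$ such that $\one_Sb_n\to\one_Sb$ in $L^{\bar q}(0,T;L^{\bar p}_{loc})$.

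Choose a ball that, for each $n$, contains $\phi^n([0,T]\times B_R)$ with probability at least $1-\eps$. Let $\chi\in C_0^\infty(\R^d)$ be nonnegative and equal to $1$ on this ball. Apply Lemma \ref{occupation} to the flow $\phi^n$ and the function $f=\one_S\chi|b_n-b_k|^2$. We can then fix $k$ such that
\[
\E\sup_{x\in B_R}\int_0^Tf(s,\phi^n_s(x))\dd s\le\eps^2\qquad\text{for all }n\ge k .
\]

Decompose $b_n=b^0+b^1$ with $b^0=\one_Sb_k$. On $S^c$ we have $|b^1|\le\|b(t)\|_\infty$. Hence the event
\[
G_n=\Big\{\sup_{x\in B_R}\int_0^T|b^1(s,\phi^n_s(x))|^2\dd s\le2\eps\Big\}
\]
has probability at least $1-2\eps$. By Lemma \ref{maximal} there is $K$, independent of $m$ and of $n\ge k$, such that
\[
\E\Big[\one_{G_n}\int_{B_R}(H^n)^m\dd x\Big]\le K^me^{2C_1\eps m^2}.
\]
Consequently the variables
\[
\Sigma_n=\sum_{m\ge1}(2K)^{-m}e^{-2C_1\eps m^2}\int_{B_R}(H^n)^m\dd x
\]
satisfy $P(\Sigma_n>\lambda)\le2\eps+1/\lambda$. By (\ref{fatou}), $\liminf_n\Sigma_n<\infty$ with probability at least $1-2\eps$. On this event the upper limit in (\ref{claim}) is at most $2C_1\eps$. Letting $\eps\to0$ proves (\ref{claim}).
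\end{proof}

\section{Counterexamples}\label{seccounter}

Throughout this section $\chi\in C_0^\infty(B_2)$ satisfies $0\le\chi\le1$ and $\chi=1$ on $B_1$.

The drifts used for Theorem \ref{thm3} i) are continuous in $x$, compactly supported, and bounded by $Ct^{-1/2}$. For such drifts, dominated convergence in the equation for $\phi^n$ shows that a.s., for all $t$ and $x$,
\begin{equation}\label{curves}
\phi_t(x)=x+\int_0^tb(s,\phi_s(x))\dd s+W_t,\qquad u(t,\phi_t(x))=u_0(x).
\end{equation}
To make $u$ irregular, we therefore need the flow to contract strongly somewhere.

\subsection*{An oscillating drift}

Fix a nonzero $\zeta\in C_0^\infty(0,1)$ with $0\le\zeta\le1$. Given $a,\tau\in(0,1]$ and an integer $J$, put $h=\tau/J$, $t_j=\tau+jh$ and $N_j=50^jJ$. Define a drift on the line by
\[
g(t,z)=a\,\zeta\Big(\frac{t-t_j}h\Big)\sin(N_jz),\qquad t\in[t_j,t_{j+1}],\quad0\le j<J,
\]
and $g=0$ for $t\notin[\tau,2\tau]$. We call $g$ a block. Each of its $J$ stages contracts some points by a factor of about $e^{-ca\sqrt h}$. Because the frequencies are lacunary, some points are contracted at every stage.

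\begin{lemma}\label{block}
There is $c_0>0$, depending only on $\zeta$, such that for fixed $a,\tau$ the following holds with probability tending to $1$ as $J\to\infty$. There are $z,z'\in[0,4\pi/J]$ with
\[
|z-z'|\ge N_J^{-1}\exp\big(c_0a\sqrt{\tau J}\big)
\]
such that the solutions of $\mathrm dz_t=g(t,z_t)\dd t+\mathrm dW^1_t$ started from $z,z'$ at time $\tau$ are at distance $N_J^{-1}$ at time $2\tau$.
\end{lemma}

\begin{proof}
Let $\Phi_j$ be the flow map from $t_j$ to $t_{j+1}$. On this interval write $N=N_j$ and $a_t=a\zeta((t-t_j)/h)$.

\textbf{Step 1} (the form of $\Phi_j'$). Put $\beta_t=N(W^1_t-W^1_{t_j})$. The phase $\xi_t=Nz_t-\beta_t$ solves $\dot\xi=Na_t\sin(\xi+\beta_t)$. As in the classical Pr\"ufer transformation, consider the linear system
\[
\dot v=\frac{Na_t}2\begin{pmatrix}-\cos\beta_t&\sin\beta_t\\ \sin\beta_t&\cos\beta_t\end{pmatrix}v .
\]
Writing $v=|v|(\cos\frac\xi2,\sin\frac\xi2)$, one finds the same equation for $\xi$, together with
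\[
\frac{\dd}{\dd t}\log|v|^2=-Na_t\cos(\xi+\beta_t)=-\frac{\dd}{\dd t}\log\frac{\partial\xi_t}{\partial\xi_{t_j}} .
\]
Hence $1/\Phi_j'(z)=|S_j(\cos\frac{Nz}2,\sin\frac{Nz}2)|^2$, where $S_j$ is the solution matrix over $[t_j,t_{j+1}]$. The system is traceless, so $S_j^\top S_j$ has eigenvalues $e^{\pm\gamma_j}$ with $\gamma_j\ge0$. Thus, for some random phase $\vartheta_j$,
\begin{equation}\label{mobius}
1/\Phi_j'(z)=\cosh\gamma_j+\sinh\gamma_j\cos(N_jz-\vartheta_j).
\end{equation}

\textbf{Step 2} (the size of $\gamma_j$). For deterministic $z$ let
\[
\ell_j(z)=\log\Phi_j'(z)=\int Na_t\cos(Nz_t)\dd t,\qquad\mathcal M=\int a_t\sin(Nz_t)\dd W^1_t .
\]
All integrals in this step are over $[t_j,t_{j+1}]$. It\^o's formula for $a_t\cos(Nz_t)$ has no boundary terms, and gives
\[
\ell_j(z)=-2\mathcal M-2\int a_t^2\sin^2(Nz_t)\dd t+\frac2N\int\dot a_t\cos(Nz_t)\dd t .
\]
Since $N\ge J$ and $h\le1/J$, we have $|\ell_j(z)+2\mathcal M|\le C/J$. In the same way, It\^o's formula for $a_t^2\cos(2Nz_t)$ gives $|\E\int a_t^2\cos(2Nz_t)\dd t|\le C/J^2$. Therefore
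\[
\E\mathcal M^2=\tfrac12a^2h\|\zeta\|_{L^2}^2+O(J^{-2}),\qquad\E\mathcal M^4\le Ca^4h^2 .
\]
For large $J$ it follows that $\E\ell_j(z)^2\ge ca^2h$ and $\E\ell_j(z)^4\le Ca^4h^2$. By H\"older's inequality, $\E|\ell_j(z)|\ge c_1a\sqrt h$.

The variables $\ell_j(0)$ are independent, and $\gamma_j\ge|\ell_j(0)|$ by (\ref{mobius}). The sum $\sum_j|\ell_j(0)|$ has mean at least $c_1a\sqrt{\tau J}$ and bounded variance. Also, $\cosh\gamma_j$ is the average of $e^{-\ell_j(0)}$ and $e^{-\ell_j(\pi/N_j)}$, and $P(|\ell_j(z)|>1)\le C/J^2$. So, with probability tending to $1$,
\begin{equation}\label{good}
\sum_{j<J}\gamma_j\ge\frac{c_1}2a\sqrt{\tau J},\qquad\max_{j<J}\gamma_j\le2 .
\end{equation}

\textbf{Step 3} (nested intervals). Assume (\ref{good}) and put $I_0=[0,4\pi/N_0]$. Suppose that $I_j$ is an interval of length at least $4\pi/N_j$. It contains an interval $I_j'$ of length $2\pi/(3N_j)$ on which $\cos(N_jz-\vartheta_j)\ge1/2$. On $I_j'$, by (\ref{mobius}) and convexity,
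\[
e^{\gamma_j/2}\le\tfrac34e^{\gamma_j}+\tfrac14e^{-\gamma_j}\le1/\Phi_j'\le e^2 .
\]
Hence $I_{j+1}=\Phi_j(I_j')$ has length at least $2\pi e^{-2}/(3N_j)\ge4\pi/N_{j+1}$, and the construction continues.

Take a subinterval of $I_J$ of length $1/N_J$. Its preimage at each time $t_j$ lies in $I_j'$. So its preimage at time $\tau$ lies in $I_0$ and has length at least $N_J^{-1}\exp(\frac12\sum_j\gamma_j)$. The lemma follows with $c_0=c_1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} i) for $\theta=1/2$]
\textbf{Step 1} (the drift). We take
\[
b(t,x)=\chi(x)\sum_{k\ge1}g_k(t,x_1)\,e_1,
\]
where $g_k$ is the block with parameters $a=1/k$, $\tau_k$ and $J_k$. Write $\delta_k=50^{-J_k}/J_k$. The parameters are chosen inductively, with $\tau_1=\min(T,1)/2$ and $\tau_{k+1}=\min(\tau_k/2,\delta_k/8)$.

The number $\Lambda_k=\exp\int_{2\tau_k}^T\|\nabla b(t)\|_\infty\dd t$ depends only on $g_1,\dots,g_{k-1}$. We choose $J_k\ge k$ so large that the event of Lemma \ref{block} has probability at least $1-2^{-k}$, that $\Lambda_k\delta_k\le1/k$, and that
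\[
E_k:=\exp\big(c_0k^{-1}\sqrt{\tau_kJ_k}\big)\ge e^k\Lambda_k\exp\rho(|\log\delta_k|).
\]
This is possible because $|\log\delta_k|\le5J_k$ and $\rho(L)=o(\sqrt L)$. The drift $b$ is continuous, compactly supported, smooth for $t>0$, and bounded by $1$.

\textbf{Step 2} (loss of regularity). Almost surely, the event of Lemma \ref{block} occurs for all large $k$. Let $z,z'$ be the corresponding points, and put $x=\psi_{\tau_k}(ze_1)$ and $x'=\psi_{\tau_k}(z'e_1)$. For large $k$, the trajectories of $x$ and $x'$ stay in $B_1$ during $[0,2\tau_k]$. They are therefore at distance $\delta_k$ at time $2\tau_k$, and at distance at most $\Lambda_k\delta_k$ afterwards.

The drift vanishes on $[2\tau_{k+1},\tau_k]$, so
\[
|u_0(x)-u_0(x')|=|x_1-x_1'|\ge|z-z'|-4\tau_{k+1}\ge\delta_kE_k/2 .
\]
Take $R=2+T+\sup_t|W_t|$. By (\ref{curves}), for all $t\ge2\tau_k$,
\[
\omega_R(t,\Lambda_k\delta_k)\ge\tfrac12e^k\,\Lambda_k\delta_k\exp\rho\big(|\log(\Lambda_k\delta_k)|\big).
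\]
It remains to let $k\to\infty$.
\end{proof}

\subsection*{A concentrating drift}

\begin{proof}[Proof of Theorem \ref{thm3} i) for $\theta>1/2$, and of ii)]
\textbf{Step 1} (contraction). Let $f(y)=y\chi(y/M)$. Then $|f|\le2M$, and $|\nabla f|\le C_*$ with $C_*$ independent of $M$. Fix $M\ge4$ such that $(1+C_*)P(|W_1|>M/2)\le1/4$. For a continuous nonincreasing $\alpha:[0,\infty)\to[0,1/16]$ define
\[
b(t,x)=-\alpha\Big(\log\frac Tt\Big)\frac1{\sqrt t}\,f\Big(\frac x{\sqrt t}\Big),\qquad I(S)=\int_0^S\alpha(v)\dd v .
\]
Note that $\int_0^t\|b(r)\|_\infty\dd r\le M\sqrt t/4$.

Let $s=Te^{-S}<\min(T,1)$. Let $X^\pm$ be the integral curves that start from $\pm\sqrt s\,e_1$ at time $0$, and put $Z=X^+-X^-$. Then $|Z_s|\le M\sqrt s$, and $|X^\pm_r|\le|W_r|+M\sqrt r/2$ for $r\ge s$. If $|W_r|\le M\sqrt r/2$, both points lie in the ball where $b(r,\cdot)$ is linear. Thus, for $r=Te^{-v}\ge s$,
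\[
\frac{\dd}{\dd r}|Z_r|\le-\frac{\alpha(v)\xi_v}r|Z_r|,\qquad
\xi_v=1-(1+C_*)\one_{\{|W_r|>M\sqrt r/2\}} .
\]

As a function of $v$, $W_r/\sqrt r$ is a stationary Ornstein--Uhlenbeck process, and $\E\xi_v\ge3/4$. By the ergodic theorem there is an a.s.\ finite $K\ge0$ such that $\int_0^v\xi\ge v/2-K$ for all $v$. Since $\alpha$ is nonincreasing, $\int_0^S\alpha\xi\ge I(S)/2-K$. Hence, for every $t>0$, there is a finite $K_t$ such that for all large $S$
\[
|Z_t|\le\delta(S):=K_t\,e^{-(S+I(S))/2}.
\]
Whenever $u(t,X_t^\pm)=u_0(\pm\sqrt s\,e_1)$, these two values differ by $2\sqrt s$. With $R=2+M\sqrt T+\sup_t|W_t|$ we then obtain
\begin{equation}\label{lower}
\omega_R(t,\delta(S))\ge2\sqrt T\,e^{-S/2}=\frac{2\sqrt T}{K_t}\,\delta(S)\,e^{I(S)/2}.
\end{equation}

\textbf{Step 2} (the critical line). Let $d/p+2/q=1$ with $2<q<\infty$. Then $\|b\|_{L^q_p}=\|f\|_{L^p}\|\alpha\|_{L^q(0,\infty)}$. Choose $S_k\ge k$ such that $2^{-k-6}S_k^\theta\ge k+\rho(S_k)$, and put
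\[
\alpha(v)=\frac1{16}\sum_{k\ge1}2^{-k}S_k^{-1/q}(1-v/S_k)_+ .
\]
Then $\alpha\in L^q(0,\infty)$ and $I(S_k)/2\ge2^{-k-6}S_k^\theta\ge k+\rho(S_k)$. By (\ref{curves}), estimate (\ref{lower}) applies. Since $|\log\delta(S)|\le S$ for large $S$, part i) follows on taking $S=S_k$.

\textbf{Step 3} (outside the range). Take $\alpha=1/16$. Then $\|b(t)\|_{L^p}=Ct^{(d/p-1)/2}$, so $b\in L^q_p$ whenever $p\le d$ or $d/p+2/q>1$. Let $u$ be a weakly differentiable solution, and fix $t>0$.

Apply Lemma \ref{wentzell} with $g=b\one_{\{s\ge1/n\}}$ and a closed annulus $K$ not containing the origin. For all large $n$, the paths $x+W_s$ with $x\in K$ avoid the support of $b(s,\cdot)$ for $s\le1/n$. The right side in the lemma then vanishes, and $\phi^g(x)$ is the integral curve of $b$. So, on the event that $u(t,\cdot)$ has a continuous representative, a.s.\ $u(t,X_t^\pm)=u_0(\pm\sqrt s\,e_1)$ for all $s>0$.

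Now (\ref{lower}) gives $\omega_R(t,\delta)\ge c\,\delta^{16/17}$ for small $\delta$, with a random $c>0$. By Morrey's inequality, $u(t,\cdot)\notin W^{1,r}_{loc}$ for $r>17d$.
\end{proof}

\section{Appendix: Auxiliary Lemmas}\label{secapp}

We write $P_v$ for the heat semigroup generated by $\frac12\Delta$. The first two lemmas follow standard arguments.

\begin{lemma}\label{girsanov}
For every Borel $b$ we have $\|b\|_\mu^2\le C\N_b(1)$ and $\N_{b_n}\le C\N_b$, with $C=C(d,T)$. If $b$ is regular and $\Psi\ge0$ is a Borel function on path space, then
\[
\Em\,\Psi(\phi_\cdot(x))\le\N_b(6)^{1/4}\big(\Em\,\Psi(x+W)^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $|y|\le1$, the values $w(x+y)$ and $w(x)$ are comparable. Hence $P_sw\ge cw$ for $s\le T$, and
\[
c\|b\|_\mu^2\le\Em\int_0^T|b(s,x+W_s)|^2\dd s\le\N_b(1).
\]
The second bound follows from $|b_n|^2\le\eta_{1/n}*|b|^2$, Jensen's inequality and the same comparability.

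For the last bound, let $\mathcal E=\exp(\int b\cdot\mathrm dW-\frac12\int|b|^2\dd s)$ be the Girsanov density, with $b$ evaluated along $x+W$. Then
\[
\mathcal E^2=\exp\Big(2\int b\cdot\mathrm dW-4\int|b|^2\dd s\Big)\exp\Big(3\int|b|^2\dd s\Big).
\]
The square of the first factor has mean $1$, so $\Em\mathcal E^2\le\N_b(6)^{1/2}$. Now apply the Cauchy--Schwarz inequality to $\Em[\mathcal E\,\Psi(x+W)]$.
\end{proof}

\begin{lemma}\label{form}
Let $\kappa>0$ and let $c\in L^1(0,T)$ be nonnegative. Suppose that for a.e.\ $t$
\begin{equation}\label{FB}
\int|b(t)|^2g^2\dd x\le\frac1{8\kappa}\int|\nabla g|^2\dd x+c(t)\int g^2\dd x,\qquad g\in W^{1,2}(\R^d).
\end{equation}
Then $\log\N_b(\kappa)\le C_dT+\kappa\int_0^Tc(t)\dd t$. In particular, if $p>d$, $p\ge2$ and $q_*=2p/(p-d)$, with $q_*=2$ for $p=\infty$, then
\[
\log\N_b(\kappa)\le C_dT+C_{d,p}\,\kappa^{q_*/2}\int_0^T\|b(t)\|_{L^p}^{q_*}\dd t .
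\]
\end{lemma}

\begin{proof}
Truncation and mollification in space preserve (\ref{FB}). By Fatou's lemma we may therefore assume that $b$ is regular. The function
\[
v(s,x)=\E\exp\Big(\kappa\int_s^T|b(r,x+W_{r-s})|^2\dd r\Big)
\]
solves $\partial_sv+\frac12\Delta v+\kappa|b|^2v=0$ with $v(T)=1$. Multiply by $vw$ and apply (\ref{FB}) to $g=v\sqrt w$, for which $|\nabla g|^2\le2|\nabla v|^2w+C_dv^2w$. This gives
\[
-\frac12\frac{\dd}{\dd s}\int v^2\dd\mu\le(C_d+\kappa c(s))\int v^2\dd\mu .
\]
Since $\N_b(\kappa)\le\|v(0)\|_{L^2(\mu)}$, the first assertion follows.

For the second, the H\"older and Gagliardo--Nirenberg inequalities give
\[
\int|b|^2g^2\le C\|b\|_{L^p}^2\|g\|_{L^2}^{2-2d/p}\|\nabla g\|_{L^2}^{2d/p}.
\]
By Young's inequality, (\ref{FB}) holds with $\kappa c(t)=C\kappa^{q_*/2}\|b(t)\|_{L^p}^{q_*}$.
\end{proof}

\begin{remark}\label{example}
{\rm Condition (\ref{N}) is strictly weaker than having (\ref{FB}) for all $\kappa$. By Khasminskii's lemma, (\ref{N}) holds whenever
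\[
\sup_{s,x}\E\int_s^{(s+h)\wedge T}|b(r,x+W_{r-s})|^2\dd r\to0\qquad\text{as }h\to0 .
\]
Let $\gamma$ be a deterministic path whose occupation density over every interval $I\subset[0,T]$ is bounded by $C|I|^\eps$, for some $\eps>0$. Almost every fractional Brownian path of Hurst index less than $1/d$ has this property \cite{Xi}. Let $b(t,x)=g(x-\gamma_t)$, with an arbitrary $g\in L^2(\R^d,\R^d)$.

For $r-s\in[2^{-k-1},2^{-k}]$, the heat kernel at time $r-s$ is at most $2^{d/2}$ times the kernel at time $2^{-k}$. These times therefore contribute at most $C2^{-k\eps}\|g\|_{L^2}^2$ to the expectation above, and (\ref{N}) holds. If $d\ge3$ and $|g(x)|=|x|^{-d/2}/|\log|x||$ near the origin, then $b(t,\cdot)$ satisfies no form bound at any time, and lies in no $L^p_{loc}$ with $p>2$.}
\end{remark}

\begin{lemma}\label{occupation}
Let $p,q\in[2,\infty)$ and $\alpha:=1-d/p-2/q>0$. Assume (\ref{N}), and let $\phi^n$ be the flow of $b_n$. For every $R$ there is $C$, independent of $n$, such that every regular scalar function $f$ satisfies
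\[
\E\sup_{x\in B_R}\Big|\int_0^Tf(s,\phi^n_s(x))\dd s\Big|\le C\|f\|_{L^{q/2}_{p/2}} .
\]
\end{lemma}

\begin{proof}
Normalize $\|f\|_{L^{q/2}_{p/2}}=1$. Put $f_0=P_1f$ and $f_j=(P_{4^{-j}}-P_{4^{1-j}})f$ for $j\ge1$, so that $\sum_jf_j=f$ uniformly. Let
\[
F_j(x)=\int_0^Tf_j(s,\phi^n_s(x))\dd s .
\]
Clearly $|F_0|\le C$. Fix $j\ge1$ and put $h=4^{-j}$.

\textbf{Step 1} (Brownian paths). The standard heat kernel bounds give
\[
\|P_v|f_j(r)|\|_\infty\le Cv^{-d/p}\|f(r)\|_{L^{p/2}},\qquad
\|P_vf_j(r)\|_\infty\le\frac{Ch\,\|f(r)\|_{L^{p/2}}}{(v+h)^{1+d/p}} .
\]
Let $U(s)=\int_s^TP_{r-s}f_j(r)\dd r$. By H\"older's inequality in time,
\[
\sup_{s,x}\E\int_s^T|f_j(r,x+W_{r-s})|\dd r\le C,\qquad\|U\|_\infty\le Ch^\alpha .
\]
Since $\partial_sU+\frac12\Delta U=-f_j$ and $U(T)=0$, It\^o's formula for $U^2$ yields
\[
\E\int_s^T|\nabla U|^2(r,x+W_{r-s})\dd r\le2\,\E\int_s^T(Uf_j)(r,x+W_{r-s})\dd r\le Ch^\alpha
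\]
for all $s,x$. By the Markov property, the $k$-th moment of $\int_0^T|\nabla U|^2(r,x+W_r)\dd r$ is then at most $k!\,(Ch^\alpha)^k$. It\^o's formula also gives
\[
\int_0^Tf_j(r,x+W_r)\dd r=U(0,x)+\int_0^T\nabla U(r,x+W_r)\cdot\mathrm dW_r .
\]
By the Burkholder--Davis--Gundy inequality, the left side has $L^m(\Omega)$ norm at most $C_mh^{\alpha/2}$, uniformly in $x$.

\textbf{Step 2} (interpolation). Step 1 and Lemma \ref{girsanov} give $\|F_j\|_{L^m(\Pm)}\le C_mh^{\alpha/2}$. On the other hand,
\[
|\nabla F_j|\le H^n\int_0^T\|\nabla f_j(s)\|_\infty\dd s\le Ch^{-3/2}H^n,
\]
so $\|\nabla F_j\|_{L^m(\Pm)}\le C_mh^{-3/2}$ by (\ref{upper}). For $m>d$,
\[
\sup_{B_R}|F_j|\le C\|F_j\|_{L^m(B_R)}^{1-d/m}\|F_j\|_{W^{1,m}(B_R)}^{d/m},
\]
and hence
\[
\E\sup_{B_R}|F_j|\le C_m\,h^{\frac\alpha2(1-\frac dm)-\frac{3d}{2m}} .
\]
For $m$ large the exponent is positive, and we can sum over $j$.
\end{proof}

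\end{document}
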